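\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\e}{\mathrm{e}}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Existence of quasi-stationary distributions\\ beyond the skip-free case}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all quasi-stationary distributions of a continuous-time Markov chain on the
positive integers under a lower bound on certain hitting probabilities. Jumps may be unbounded
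in both directions, and killing and explosion are allowed. The result contains Yamato's
classification for downward skip-free chains, and it covers skip-free chains with arbitrary
killing. Some such hypothesis is needed: every $F_\sigma$ subset of $(0,1]$ is the set of
absorption rates of the quasi-stationary distributions of a chain with decay parameter $1$ and
jumps of size at most three.
\end{abstract}

\section{Introduction}

Let $S:=\{1,2,\dots\}$ and let $Q=(Q(x,y))_{x,y\in S}$ be an irreducible $Q$-matrix with
\[
Q(x):=-Q(x,x)<\infty,\qquad \kappa(x):=-\sum_{y\in S}Q(x,y)\ge0 .
\]
Let $X$ be the minimal chain of $Q$. It is sent to a trap $0$ at the \emph{killing rate}
$\kappa$, and also at its explosion time. Put $\tau_A:=\inf\{t\ge0\mid X_t\in A\}$,
$\tau_x:=\tau_{\{x\}}$ and $P_t(x,y):=\bP_x[X_t=y]$ for $x,y\in S$. We assume throughout that
$\bP_1[\tau_0<\infty]>0$, so that the states of $S$ are transient. A probability $\nu$ on $S$ is a
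\emph{quasi-stationary distribution} if
\[
\bP_\nu[X_t=y\mid\tau_0>t]=\nu(y)\qquad(y\in S,\ t\ge0).
\]
Equivalently, $\nu P_t=\e^{-\lambda t}\nu$ for some $\lambda>0$, called the \emph{rate} of $\nu$.
Our aim is to find the set $\cQ$ of quasi-stationary distributions and the set $\Lambda$ of their
rates.

For birth-and-death processes this was done by van Doorn \cite{vD91}. Following partial results
of Kijima \cite{Kij}, Yamato \cite[Theorem 1.2]{Yam} did it for downward skip-free chains which are
killed only from $1$ and almost surely reach $0$ without exploding. With $\lambda_0$ the decay
parameter, he showed that $\Lambda=\{\lambda_0\}$ if $\infty$ is an entrance boundary, that
$\Lambda=(0,\lambda_0]$ otherwise, and that each rate belongs to one distribution only. Noba and
Yamato \cite{NY} carried the method over to standard processes without negative jumps. Killing
from all states was considered by van Doorn \cite{vD12} for birth-and-death processes. Fang and
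Mao \cite{FM} treated skip-free chains under three kinds of restriction on the killing (small,
bounded and large), and noted that the general case had no clear answer.

Less is known when downward jumps can skip states. Ferrari, Kesten, Mart\'inez and Picco
\cite{FKMP} characterized existence when the absorption time from $x$ tends to infinity in
probability as $x\to\infty$. Mart\'inez, San Mart\'in and Villemonais \cite{MSV} obtained existence
and uniqueness for chains that return quickly from infinity. In discrete time, Kesten \cite{Kes}
proved that there is at most one invariant measure for each rate, assuming uniform irreducibility
and a bound on the jumps across a sequence of levels. Ben-Ari and Jiang \cite{BJ} represented the
quasi-stationary distributions of a general chain through Martin boundaries, one for each rate,
and gave sufficient conditions for existence and for non-existence. Wiuf, Xu and Hansen
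\cite{WXH} described the left eigenvectors of $Q$ by a recursion when there are finitely many
jump sizes.

The method of \cite{Yam,NY,FM} rests on exact exit identities, which are lost once a state can be
skipped. We replace them by an inequality (Lemma \ref{lem:gate}). It says that suitable lower
bounds on hitting probabilities survive when paths are weighted by $\e^{\lambda\tau_0}$, with a
constant that does not depend on $\lambda$. A single hypothesis on the jump chain therefore
controls all rates at once.

\subsection{Main results}\label{sec:main}

A \emph{measure} is a function $m:S\to[0,\infty)$. We write $m(A)$ for the mass of a set and
$m(f)$ for the integral of a function. The measure is \emph{$\lambda$-invariant} if
$mP_t=\e^{-\lambda t}m$ for all $t\ge0$, and \emph{$\lambda$-subinvariant} if this holds with
$\le$. For $\lambda\ge0$ and $x,y\in S$ set
\begin{gather*}
G_\lambda(x,y):=\int_0^\infty\e^{\lambda t}P_t(x,y)\,dt,\qquad
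F_\lambda(x,y):=\bE_x[\e^{\lambda\tau_y},\tau_y<\infty],\\
N_\lambda(x,y):=1\{x=y\}+\sum_{z\in S\setminus\{x\}}Q(x,z)\,
\bE_z\Big[\int_0^{\tau_x}\e^{\lambda t}1\{X_t=y\}\,dt\Big],
\end{gather*}
and write $G:=G_0$, $F:=F_0$. The \emph{decay parameter} is
$\lambda_0:=\sup\{\lambda\ge0\mid G_\lambda(1,1)<\infty\}$. For $\lambda\le\lambda_0$ the kernel
$N_\lambda$ is positive and finite (Section \ref{sec:pre}), and we define
\[
K_\lambda(x,y):=\frac{N_\lambda(x,y)}{N_\lambda(x,1)},\qquad
w_\lambda(x):=\frac1{N_\lambda(x,1)},\qquad
u_\lambda(x):=\frac{G_\lambda(x,1)}{G(x,1)}\in[1,\infty].
\]
As in \cite{Yam}, the \emph{scale function} $w_\lambda$ is the reciprocal of an integral over the
excursions from $x$. It is non-increasing in $\lambda$, while $u_\lambda$ is non-decreasing.

Our hypothesis concerns
\[
p(x,y):=\frac{F(x,y)F(y,1)}{F(x,1)}.
\]
This is the probability that the chain from $x$, conditioned to visit $1$ and stopped at its last
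visit there, passes through $y$. Let $c\in(0,1]$. We call $x$ a \emph{$c$-gate} if there is a
finite set $D\subset S$ containing $1$ and $x$ such that
\begin{equation}\label{gate}
\left\{
\begin{aligned}
&p(z,x)\ge c&&\text{for all $z\in S\setminus D$},\\
&p(x,y)\ge c&&\text{for all $y\in D$ with $Q(z,y)>0$ for some $z\in S\setminus D$}.
\end{aligned}\right.
\end{equation}
The notion does not involve the holding rates. If no downward jump within $S$ passes over $x$,
then $x$ is a $1$-gate, with $D=\{1,\dots,x\}$.

The first theorem is proved in Section \ref{sec:proof}.

\begin{Thm}\label{thm:gates}
Suppose that for some $c>0$ the set $\Gamma$ of $c$-gates is infinite.
\begin{enumerate}
\item For $\lambda>0$, a non-zero $\lambda$-invariant measure exists if and only if
$\lambda\le\lambda_0$ and $\lim_{x\to\infty}u_\lambda(x)=\infty$. In that case the limit
\[
m_\lambda(y):=\lim_{\Gamma\ni x\to\infty}K_\lambda(x,y)\qquad(y\in S)
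\]
exists, the $\lambda$-invariant measures are the multiples of $m_\lambda$, and
\begin{equation}\label{twosided}
c^2w_\lambda(x)\le m_\lambda(x)\le w_\lambda(x)\qquad(x\in\Gamma).
\end{equation}
\item We have $\cQ=\{\nu_\lambda\}_{\lambda\in\Lambda}$, where $\nu_\lambda:=m_\lambda/m_\lambda(S)$ and
\[
\Lambda=\Big\{\lambda\in(0,\lambda_0]\ \Big|\ \lim_{x\to\infty}u_\lambda(x)=\infty
\text{ and }m_\lambda(S)<\infty\Big\}.
\]
If $\inf_xF(x,1)>0$, the condition $m_\lambda(S)<\infty$ can be dropped.
\end{enumerate}
\end{Thm}

When all states are gates, one series decides the condition on $u_\lambda$. We call the boundary
$\infty$ \emph{entrance} if $\sum_xG(x,x)<\infty$, and \emph{non-entrance} otherwise. The next
theorem is proved in Section \ref{sec:exist}.

\begin{Thm}\label{thm:main}
Suppose that
\begin{equation}\label{all}
\text{for some $c>0$, every state is a $c$-gate.}
\end{equation}
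\begin{enumerate}
\item If $\infty$ is entrance, then $\lambda_0>0$ and $\cQ=\{\nu_{\lambda_0}\}$.
\item If $\infty$ is non-entrance, then
\[
\cQ=\Big\{\nu_\lambda\ \Big|\ \lambda\in(0,\lambda_0],\ \sum_xw_\lambda(x)<\infty\Big\}.
\]
\end{enumerate}
In particular, a quasi-stationary distribution exists if and only if $\lambda_0>0$ and
$\sum_xw_{\lambda_0}(x)<\infty$. In that case $\Lambda$ is an interval, possibly a single point,
with largest element $\lambda_0$.
\end{Thm}

The following sufficient conditions are verified in the Appendix.

\begin{Prop}\label{prop:ex}
Condition \eqref{all} holds in each of the following cases.
\begin{enumerate}
\item $Q(x,y)=0$ for $1\le y\le x-2$, with $\kappa$ arbitrary. Here $c=1$, so $m_\lambda=w_\lambda$.
\item $\inf_{z>x\ge1}\bP_z[\tau_x<\infty]>0$.
\item For some $d\ge1$ and $\eps>0$, we have $Q(x,y)=0$ for $1\le y<x-d$ and
$Q(x,x-1)\ge\eps Q(x)$ for $x\ge2$.
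\end{enumerate}
\end{Prop}

Combining (ii) with the two theorems, we see that Yamato's dichotomy only requires lower states to
be hit with probability bounded away from zero.

\begin{Cor}\label{cor}
Suppose $\inf_{z>x\ge1}\bP_z[\tau_x<\infty]>0$. If $\infty$ is entrance, then $\lambda_0>0$ and
$\cQ=\{\nu_{\lambda_0}\}$. Otherwise $\cQ=\{\nu_\lambda\}_{\lambda\in(0,\lambda_0]}$.
\end{Cor}

\begin{Rem}
In the setting and notation of \cite{Yam}, the infimum above is $1$, $G(x,x)=W(0,x)$ and
$w_\lambda(x)=\kappa(1)W^{(-\lambda)}(0,x)$. The two definitions of $\lambda_0$ agree by
\eqref{norm} below. Corollary \ref{cor} then reduces to \cite[Theorem 1.2]{Yam}. It also covers the
small killing case of \cite{FM}, as far as existence and uniqueness are concerned. By Proposition
\ref{prop:ex} (i), Theorem \ref{thm:main} finds $\cQ$ for every downward skip-free chain with
killing.
\end{Rem}

\begin{Rem}
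Here is an example with unbounded downward jumps. Let $\mu$ be a law on $\mathbb Z\setminus\{0\}$
with finite negative mean, $\mu(-1)>0$ and $\mu([1,\infty))>0$. Let $X$ make $\mu$-distributed
jumps at an arbitrary rate $Q(x)>0$ until it leaves $S$. The strict descending ladder heights of
the walk have finite mean and take the value $1$ with positive probability. By the renewal theorem
their renewal sequence is bounded away from zero, so Corollary \ref{cor} applies.
\end{Rem}

The left end of $\Lambda$ is governed by the killing near infinity. Let $Y$ be the minimal chain
with the same jump rates within $S$ and no killing. Put $\kappa_*:=\liminf_{x\to\infty}\kappa(x)$
and $\kappa^*:=\limsup_{x\to\infty}\kappa(x)$. For birth-and-death processes the existence
criterion in the next theorem is due to van Doorn \cite{vD12}. The proof is in Section
\ref{sec:exist}.

\begin{Thm}\label{thm:kill}
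Suppose that \eqref{all} holds, $Y$ is non-explosive and $\kappa^*<\lambda_0$. Then
$\cQ\ne\emptyset$ if and only if $Y$ is recurrent. If $Y$ is recurrent and $\infty$ is
non-entrance, then $(\kappa^*,\lambda_0]\subset\Lambda\subset[\kappa_*,\lambda_0]$.
\end{Thm}

One might hope to replace the skip-free property simply by a bound on the jump sizes. Our last
result, proved in Section \ref{sec:univ}, shows that $\Lambda$ can then be highly irregular, even
when $0$ is reached only from $1$.

\begin{Thm}\label{thm:univ}
Let $\cA\subset(0,1]$ be an $F_\sigma$ set. There is a chain with $\lambda_0=1$ and $\Lambda=\cA$
such that $\kappa$ vanishes off $\{1\}$, the state $0$ is almost surely reached after finitely many
jumps, and, for $x\ne y$ in $S$, $Q(x,y)>0$ if and only if $|x-y|\le3$.
\end{Thm}

For instance, $\Lambda$ may be empty, or $\{1/2\}$, or the set of rationals in $(0,1]$. These
chains satisfy the standing assumptions (A1)--(A4) of \cite{WXH}. So the existence of a
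quasi-stationary distribution of rate $\lambda_0$, stated in the abstract of that paper, needs more
than those assumptions, certain absorption and $\lambda_0>0$.

\begin{Rem}
Infinitely many gates do not suffice for Theorem \ref{thm:main}. For $n\ge1$ let $2n$ jump to
$2n-1$ at rate $1+1/n$. Let $2n+1$ jump at rate $4^n$, to $2n$ with probability $2^{-n}$ and to
$2n-1$ otherwise. Let $\kappa=3\cdot1_{\{1\}}$, and choose $Q(1,x)>0$ for $x\ge2$ with
$\sum_{x\ge2}Q(1,x)F_1(x,1)\le1$. Then $G_1(1,1)\le1$ and $\inf_xQ(x)=1$, so $\lambda_0=1$. The odd
states are $1$-gates, and $\infty$ is non-entrance since $G(2n,2n)\ge1/2$. However,
\[
u_1(2n+1)=u_1(1)\prod_{j=1}^n\frac{1+j2^{-j}}{1-4^{-j}}
\]
is bounded, so $\cQ=\emptyset$ by Theorem \ref{thm:gates}.
\end{Rem}

\subsection*{Outline of the paper}

Section \ref{sec:pre} collects facts on the potential density and removes killing and explosion by
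a change of measure. Section \ref{sec:proof} proves Theorem \ref{thm:gates}, and Section
\ref{sec:exist} deduces Theorems \ref{thm:main} and \ref{thm:kill}. Section \ref{sec:univ}
constructs the chains of Theorem \ref{thm:univ}. The Appendix proves Proposition \ref{prop:ex}.

\section{Potential density and normalization}\label{sec:pre}

We use three classical facts; see \cite{King}, \cite{Twe} and \cite[Chapter 5]{And}.
\begin{itemize}
\item[(F1)] Finiteness of $G_\lambda(x,y)$ does not depend on $x,y$, and $\lambda_0\le\inf_xQ(x)$.
There is no non-zero $\lambda$-subinvariant measure for $\lambda>\lambda_0$. If
$G_{\lambda_0}=\infty$, there is a non-zero $\lambda_0$-subinvariant measure, unique up to a
constant factor, and it is $\lambda_0$-invariant.
\item[(F2)] A measure $m$ is $\lambda$-subinvariant if and only if $mQ\le-\lambda m$. If it is
$\lambda$-invariant, then $mQ=-\lambda m$.
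\item[(F3)] Let $\lambda<Q(y)$ for all $y$, and let $\mu$ be a measure. Then $\mu G_\lambda$ is the
smallest $[0,\infty]$-valued solution $m$ of
$(Q(y)-\lambda)m(y)=\mu(y)+\sum_{x\ne y}m(x)Q(x,y)$, $y\in S$. This does not require
irreducibility.
\end{itemize}
The first-entrance and last-exit decompositions read
\[
G_\lambda(x,y)=F_\lambda(x,y)G_\lambda(y,y)=G_\lambda(x,x)N_\lambda(x,y),
\]
and the strong Markov property gives $G_\lambda(x,z)\ge F_\lambda(x,y)G_\lambda(y,z)$. When
$G_\lambda<\infty$, it follows that $N_\lambda(x,y)N_\lambda(y,x)=F_\lambda(x,y)F_\lambda(y,x)\le1$
and
\begin{equation}\label{K}
K_\lambda(x,y)=\frac{G_\lambda(x,y)}{G_\lambda(x,1)}
\le\frac{G_\lambda(y,y)}{G_\lambda(y,1)}=w_\lambda(y).
\end{equation}
By monotone convergence and irreducibility, $N_\lambda$ and $F_\lambda$ are positive, finite and
left-continuous for $\lambda\le\lambda_0$. In particular $\lambda_0<Q(x)$ for each $x$. The measure
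$K_\lambda(x,\cdot)$ is $\lambda$-subinvariant by \eqref{K} when $G_\lambda<\infty$, and hence for
all $\lambda\le\lambda_0$ by Fatou's lemma.

Call $X$ \emph{normalized} if $F(\cdot,1)\equiv1$ and $\kappa=k1_{\{1\}}$ for some $k>0$. Such a
chain is killed from $1$ after finitely many jumps. Thus $p=F$,
$\bP_x[\tau_0\in dt]=kP_t(x,1)\,dt$, and
\begin{equation}\label{norm}
u_\lambda(x)=kG_\lambda(x,1)=\bE_x[\e^{\lambda\tau_0}]=1+\lambda G_\lambda(x,S).
\end{equation}
Every chain can be normalized by a Doob transform. A transform of this kind was used for small
killing in \cite{FM}.

\begin{Lem}\label{lem:h}
Let $h:=F(\cdot,1)$ and $\tilde Q(x,y):=Q(x,y)h(y)/h(x)$. The minimal chain $\tilde X$ of
$\tilde Q$ is normalized. It has the same $\lambda_0$, $p$, $u_\lambda$, $G(x,x)$ and $c$-gates as
$X$. Moreover $\tilde K_\lambda(x,y)=K_\lambda(x,y)h(y)$ and $\tilde w_\lambda=w_\lambda h$, and
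$m$ is $\lambda$-invariant for $X$ if and only if $mh$ is $\lambda$-invariant for $\tilde X$.
\end{Lem}

\begin{proof}
Conditioning on the first jump gives $Qh(x)=0$ for $x\ne1$ and $Qh(1)=-1/G(1,1)$. So $\tilde Q$ is
a $Q$-matrix with killing only at $1$. Expanding the minimal transition function in the number of
jumps, we get $\tilde P_t(x,y)=P_t(x,y)h(y)/h(x)$. The kernels $G_\lambda$, $F_\lambda$ and
$N_\lambda$ are therefore multiplied by $h(y)/h(x)$ as well. In particular $\tilde F=p$ and
$\tilde F(\cdot,1)\equiv1$. The other assertions follow from the definitions and $h(1)=1$.
\end{proof}

For a normalized chain, invariance can be read off from the total mass.

\begin{Lem}\label{lem:mass}
Let $X$ be normalized, $\lambda>0$, and let $m$ be $\lambda$-subinvariant. Then
$m(S)\le km(1)/\lambda$, with equality if and only if $m$ is $\lambda$-invariant.
\end{Lem}

\begin{proof}
As $kG(\cdot,1)\equiv1$, we have $m(S)=k\int_0^\infty mP_t(1)\,dt\le km(1)/\lambda$, with equality
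for invariant $m$. If $mP_s(y)<\e^{-\lambda s}m(y)$ for some $s$ and $y$, then
$mP_t(1)<\e^{-\lambda t}m(1)$ for all $t>s$, because $P_{t-s}(y,1)>0$. The inequality is then
strict.
\end{proof}

\section{Proof of Theorem \ref{thm:gates}}\label{sec:proof}

In the three lemmas of this section, $X$ is normalized and $\lambda\ge0$ satisfies
$G_\lambda<\infty$. Consider the probabilities
\[
d\bP^\lambda_z:=u_\lambda(z)^{-1}\e^{\lambda\tau_0}\,d\bP_z\qquad(z\in S).
\]
They inherit the strong Markov property at hitting times of subsets of $S$, and
\[
p_\lambda(z,x):=\bP^\lambda_z[\tau_x<\infty]=F_\lambda(z,x)\frac{u_\lambda(x)}{u_\lambda(z)}.
\]
A path visits finitely many states, so $p_\lambda(z,x)\to0$ as $x\to\infty$ for fixed $z$. From
\eqref{K} and \eqref{norm} we obtain
\begin{equation}\label{Kmass}
K_\lambda(z,x)=p_\lambda(z,x)w_\lambda(x),\qquad
K_\lambda(z,S)=\frac k\lambda\Big(1-\frac1{u_\lambda(z)}\Big)\quad(\lambda>0).
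\end{equation}
For finite $A\subset S$, discarding the time before $\tau_A$ in $G_\lambda(z,\cdot)$ gives
\begin{equation}\label{sweep}
K_\lambda(z,\cdot)\ge\sum_{a\in A}\bP^\lambda_z[\tau_A<\infty,\,X_{\tau_A}=a]\,K_\lambda(a,\cdot).
\end{equation}

The following estimate is the basis of the paper.

\begin{Lem}\label{lem:gate}
Let $x$ be a $c$-gate and $D$ a set as in \eqref{gate}. For $z\in S\setminus D$,
\[
u_\lambda(z)\ge c\,u_\lambda(x),\qquad p_\lambda(z,x)\ge c^2,\qquad
K_\lambda(z,\cdot)\ge c^2K_\lambda(x,\cdot).
\]
\end{Lem}

\begin{proof}
Recall that $p=F$. For all $a,b\in S$ we have $u_\lambda(a)\ge F(a,b)u_\lambda(b)$, which gives the
first inequality. Next, $\tau_D\le\tau_1<\infty$, and $X_{\tau_D}$ is reached by a jump from
$S\setminus D$. The second line of \eqref{gate} thus yields
$u_\lambda(X_{\tau_D})\le u_\lambda(x)/c$, whence
\[
u_\lambda(z)=\bE_z[\e^{\lambda\tau_D}u_\lambda(X_{\tau_D})]
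\le c^{-1}u_\lambda(x)\,\bE_z[\e^{\lambda\tau_D}].
\]
On $\{\tau_D>t\}$ we have $\tau_x>t$ and $X_t\in S\setminus D$. The Markov property at time $t$ and
the first line of \eqref{gate} give $\bP_z[t<\tau_x<\infty]\ge c\,\bP_z[\tau_D>t]$. Hence
\[
F_\lambda(z,x)=F(z,x)+\int_0^\infty\lambda\e^{\lambda t}\,\bP_z[t<\tau_x<\infty]\,dt
\ge c\,\bE_z[\e^{\lambda\tau_D}].
\]
The two displays give $p_\lambda(z,x)\ge c^2$. The last inequality follows from \eqref{sweep} with
$A=\{x\}$.
\end{proof}

The lower bound passes to invariant measures.

\begin{Lem}\label{lem:dom}
If $\lambda>0$ and $m$ is $\lambda$-invariant, then $m\ge c^2m(1)K_\lambda(x,\cdot)$ for every
$c$-gate $x$.
\end{Lem}

\begin{proof}
For $0\le\theta<\lambda$ we have $m=(\lambda-\theta)mG_\theta$. By Lemma \ref{lem:gate} at $\theta$,
\begin{align*}
m(y)&\ge c^2K_\theta(x,y)\,(\lambda-\theta)\sum_{z\notin D}m(z)G_\theta(z,1)\\
&=c^2K_\theta(x,y)\Big(m(1)-(\lambda-\theta)\sum_{z\in D}m(z)G_\theta(z,1)\Big).
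\end{align*}
Let $\theta\uparrow\lambda$, and use that $D$ is finite and $G_\lambda<\infty$.
\end{proof}

The next lemma will prevent the mass of $K_\lambda(x,\cdot)$ from escaping to infinity.

\begin{Lem}\label{lem:net}
Let $\Gamma'$ be an infinite set of $c$-gates and $\eps>0$. There is a finite $A\subset\Gamma'$ with
\[
\beta(A):=\limsup_{\Gamma'\ni z\to\infty}\bP^\lambda_z[\tau_A=\infty]<\eps .
\]
\end{Lem}

\begin{proof}
Let $A\subset\Gamma'$ be finite and non-empty. We can choose $x\in\Gamma'\setminus A$ with
$\bP^\lambda_x[\tau_A=\infty]\ge\beta(A)/2$ and $\max_{a\in A}p_\lambda(a,x)\le c^2/2$. For all
large $z$, Lemma \ref{lem:gate} gives
\[
\bP^\lambda_z[\tau_x<\tau_A]\ge p_\lambda(z,x)-\max_{a\in A}p_\lambda(a,x)\ge c^2/2 .
\]
Since
\[
\bP^\lambda_z[\tau_{A\cup\{x\}}=\infty]
=\bP^\lambda_z[\tau_A=\infty]-\bP^\lambda_z[\tau_x<\tau_A]\,\bP^\lambda_x[\tau_A=\infty],
\]
we get $\beta(A\cup\{x\})\le(1-c^2/4)\beta(A)$. Repeating this step proves the lemma.
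\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gates}]
For (i) we may assume that $X$ is normalized, by Lemma \ref{lem:h}, and that
$\lambda\le\lambda_0$, by (F1).

If $G_\lambda=\infty$, then $\lambda=\lambda_0$ and $u_\lambda\equiv\infty$. By (F1), every
$K_\lambda(x,\cdot)$ equals the unique $\lambda$-invariant measure $m$ with $m(1)=1$. In particular
$m(x)=K_\lambda(x,x)=w_\lambda(x)$, and (i) holds.

Now let $G_\lambda<\infty$. By \eqref{K}, every sequence in $\Gamma$ tending to infinity has a
subsequence $(x_n)$ along which $K_\lambda(x_n,\cdot)$ converges pointwise to a measure $m_*$. We
have $m_*(1)=1$, and $m_*$ is $\lambda$-subinvariant by Fatou's lemma.

\emph{Existence.} Suppose $u_\lambda(x)\to\infty$, and let $\eps\in(0,1/2)$. Apply Lemma
\ref{lem:net} to $\Gamma':=\{x_n\mid u_\lambda(x_n)\ge1/\eps\}$ to get a set $A$. By \eqref{Kmass}
there is a finite $L\subset S$ with $K_\lambda(a,L)\ge(1-2\eps)k/\lambda$ for all $a\in A$. Then
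\eqref{sweep} gives $m_*(L)\ge(1-\eps)(1-2\eps)k/\lambda$. Hence $m_*(S)\ge k/\lambda$, and $m_*$
is $\lambda$-invariant by Lemma \ref{lem:mass}.

\emph{Uniqueness.} Suppose again $u_\lambda(x)\to\infty$. We use the familiar argument by which a
boundary Harnack inequality identifies a Martin boundary point; cf.\ \cite{Anc}. Let $m$ be
$\lambda$-invariant and put $s:=\inf_ym(y)/m_*(y)$. Then $r:=m-sm_*$ is a $\lambda$-invariant
measure, so $r\ge c^2r(1)m_*$ by Lemma \ref{lem:dom}. The definition of $s$ forces $r(1)=0$, and
irreducibility then gives $r=0$. Thus $m$ is a multiple of $m_*$. In particular all subsequential
limits $m_*$ coincide, so the limit $m_\lambda$ exists. The bounds \eqref{twosided} follow from
\eqref{Kmass} and Lemma \ref{lem:gate}.

\emph{Non-existence.} Suppose that $u_\lambda(x)$ does not tend to infinity. By the first
inequality of Lemma \ref{lem:gate}, $u_\lambda$ is bounded on $\Gamma$. Hence $m_*(S)<k/\lambda$ by
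\eqref{Kmass} and Fatou's lemma. Assume that $m$ is $\lambda$-invariant with $m(1)=1$. By Lemma
\ref{lem:dom}, $r_n:=m-c^2K_\lambda(x_n,\cdot)$ is non-negative. By (F2) and (F3),
$r_nQ(y)=-\lambda r_n(y)$ for $y\ne x_n$. Fatou's lemma shows that $r:=m-c^2m_*$ satisfies
$rQ\le-\lambda r$, so $r$ is $\lambda$-subinvariant. Lemma \ref{lem:mass} now gives the
contradiction
\[
\frac k\lambda=m(S)=r(S)+c^2m_*(S)<(1-c^2)\frac k\lambda+c^2\frac k\lambda .
\]

This proves (i). The description of $\cQ$ in (ii) is immediate from (i). Finally, for a general
chain, Lemmas \ref{lem:h} and \ref{lem:mass} give $\sum_xm_\lambda(x)F(x,1)<\infty$, which proves
the last assertion.
\end{proof}

\section{Existence of quasi-stationary distributions}\label{sec:exist}

Here $X$ need not be normalized. A quasi-stationary distribution $\nu$ of rate $\lambda$ satisfies
$\nu G_\lambda(S)=\infty$. Therefore
\begin{equation}\label{bdd}
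\sup_xG_\lambda(x,S)<\infty\quad\Longrightarrow\quad\lambda\notin\Lambda .
\end{equation}
For a finite set $B\subset S$ containing $1$, put
$T_\lambda(z):=\bE_z[\int_0^{\tau_B\wedge\tau_0}\e^{\lambda t}dt]$. Decomposing at the last exit
from $B$ gives
\begin{equation}\label{last}
G_\lambda(x,S)=T_\lambda(x)+\sum_{b\in B}G_\lambda(x,b)
\Big(1+\sum_{z\in S\setminus B}Q(b,z)T_\lambda(z)\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The entrance condition forces a fast return from infinity, so this part is close to
\cite{MSV} and \cite{BJ}. We give a direct proof. Choose $B$ so that
$\delta:=\sum_{y\notin B}G(y,y)$ satisfies $(\lambda_0+1)\delta\le1/2$. For every $z$ we have
$\bE_z[\tau_B\wedge\tau_0]\le\sum_{y\notin B}G(z,y)\le\delta$. The Markov property then gives
$\bE_z[(\tau_B\wedge\tau_0)^n]\le n!\,\delta^n$ (Khas'minskii's lemma), so that
\begin{equation}\label{khas}
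\bE_z[\e^{(\lambda_0+1)(\tau_B\wedge\tau_0)}]\le2,\qquad
T_\lambda(z)\le1\quad(\lambda\le\lambda_0).
\end{equation}
Let $\sigma$ be the first jump time at which $X$ lands in $B$, and set
\[
M_\lambda(a,b):=\bE_a[\e^{\lambda\sigma},\,\sigma<\infty,\,X_\sigma=b]\qquad(a,b\in B).
\]
By \eqref{khas} this matrix is finite and continuous for
$\lambda<\lambda_1:=(\lambda_0+1)\wedge\min_{b\in B}Q(b)$, and $\lambda_1>\lambda_0$. In this range
$G_\lambda(a,b)=\sum_{n\ge0}M_\lambda^n(a,b)/(Q(b)-\lambda)$. So $G_\lambda<\infty$ exactly when
the spectral radius of $M_\lambda$ is less than $1$, which is an open condition on $\lambda$. Hence
$G_{\lambda_0}=\infty$. Since $G<\infty$, this also shows $\lambda_0>0$.

For $\lambda<\lambda_0$, \eqref{last} and \eqref{khas} give
\[
G_\lambda(x,S)\le1+\sum_{b\in B}(1+Q(b))G_\lambda(x,b),\qquad
G_\lambda(x,b)\le2\max_{a\in B}G_\lambda(a,b).
\]
Thus $\lambda\notin\Lambda$ by \eqref{bdd}. Take $x=1$ in the first inequality, divide by
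$G_\lambda(1,1)$ and let $\lambda\uparrow\lambda_0$. This gives
\[
N_{\lambda_0}(1,S)\le\sum_{b\in B}(1+Q(b))N_{\lambda_0}(1,b)<\infty .
\]
By (F1), $m_{\lambda_0}=K_{\lambda_0}(1,\cdot)=N_{\lambda_0}(1,\cdot)$, so
$\cQ=\{\nu_{\lambda_0}\}$.

(ii) Apply \eqref{norm} to the chain $\tilde X$ of Lemma \ref{lem:h}. For $\lambda>0$,
\[
u_\lambda(z)\ge\lambda\tilde G(z,S)=\lambda\sum_yp(z,y)G(y,y).
\]
By \eqref{all}, $\liminf_{z\to\infty}p(z,y)\ge c$ for every $y$. Hence $u_\lambda(z)\to\infty$ by
Fatou's lemma. By \eqref{twosided}, $m_\lambda$ is finite if and only if $w_\lambda$ is summable.
So (ii) follows from Theorem \ref{thm:gates}.

The final assertions follow from \eqref{twosided} and the monotonicity of $w_\lambda$ in $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kill}]
We realize $X$ as $Y$ killed at rate $\kappa$. If $\cQ\ne\emptyset$, then $\lambda_0\in\Lambda$ by
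Theorem \ref{thm:main}, and so
\begin{equation}\label{tail}
\bE_x\Big[\exp\int_0^t(\lambda_0-\kappa(Y_s))\,ds\Big]
=\e^{\lambda_0t}\,\bP_x[\tau_0>t]\le\frac1{\nu_{\lambda_0}(x)} .
\end{equation}
If $Y$ were transient, it would spend a finite time in each finite set. As $\kappa^*<\lambda_0$,
the integral in \eqref{tail} would then tend to infinity almost surely, contradicting Fatou's
lemma. Hence $Y$ is recurrent.

Conversely, let $Y$ be recurrent. By Theorem \ref{thm:main} (i) we may assume that $\infty$ is
non-entrance. Fix $\lambda\in(\kappa^*,\lambda_0)$, and choose $\eps>0$ and $B$ with
$\kappa\le\lambda-\eps$ off $B$. Put $I_t:=\int_0^t(\lambda-\kappa(Y_s))\,ds$. The time $\eta$ at
which $Y$ hits $B$ is finite, and $\eps\int_0^\eta\e^{I_t}dt\le\e^{I_\eta}$. Taking expectations,
\[
\eps T_\lambda(z)\le\bE_z[\e^{\lambda\tau_B},\tau_B<\infty]
\le\frac{G_\lambda(z,1)}{\min_{b\in B}G_\lambda(b,1)} .
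\]
Conditioning on the first jump also gives
$\sum_{z\ne b}Q(b,z)G_\lambda(z,1)\le Q(b)G_\lambda(b,1)<\infty$. Dividing \eqref{last} by
$G_\lambda(x,1)$ and using \eqref{K}, we find $\sup_xK_\lambda(x,S)<\infty$. So
$m_\lambda(S)<\infty$, and Theorem \ref{thm:main} gives $(\kappa^*,\lambda_0]\subset\Lambda$.

Finally let $0<\lambda<\kappa_*$, and choose $\eps>0$ and $B$ with $\kappa\ge\lambda+\eps$ off $B$.
Then $\bP_z[\tau_B\wedge\tau_0>t]\le\e^{-(\lambda+\eps)t}$, so
\[
G_\lambda(z,S)\le\frac1\eps+\Big(1+\frac\lambda\eps\Big)\max_{b\in B}G_\lambda(b,S).
\]
The maximum is finite by \eqref{tail}, since $\lambda<\lambda_0$. Thus $\lambda\notin\Lambda$ by
\eqref{bdd}.
\end{proof}

\section{Chains with a prescribed set of rates}\label{sec:univ}

The chain of Theorem \ref{thm:univ} descends along a slow lane, from which occasional detours lead
to a fast lane. A rate will belong to $\Lambda$ exactly when the detours have finite total weight.
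We first design these weights.

\begin{Lem}\label{lem:lists}
Let $\cA\subset(0,1]$ be an $F_\sigma$ set. For each $n\ge1$ there are two finite lists
$\mathbf a_n,\mathbf b_n$ of numbers greater than $1$, of a common length $L_n$ and both containing
$1+1/n$, with the following property. If
\[
\varphi_n(\lambda):=\prod_{q\in\mathbf a_n}\frac q{q-\lambda},\qquad
\psi_n(\lambda):=\prod_{q\in\mathbf b_n}\frac q{q-\lambda},
\]
then for $\lambda\in(0,1]$
\begin{equation}\label{series}
\sum_{n\ge1}\frac{2^{-n}\psi_n(\lambda)}{\varphi_1(\lambda)\cdots\varphi_n(\lambda)}<\infty
\quad\Longleftrightarrow\quad\lambda\in\cA .
\end{equation}
\end{Lem}

\begin{proof}
Write $\cA$ as an increasing union of compact sets $\cA_j$, and let $\delta_j(\lambda)$ be the
distance from $\lambda$ to $\cA_j\cup\{0\}$. Enumerate the pairs $(i,j)$ of positive integers by
$n\ge1$, and put
\begin{align*}
C_n&:=\{\lambda\in[0,1]\mid\delta_j(\lambda)\in[2^{-i},2^{1-i}]\},\\
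E_n&:=\{\lambda\in[1/n,1]\mid\delta_j(\lambda)\notin(2^{-i-1},2^{2-i})\}.
\end{align*}
These are disjoint compact subsets of $(0,1]$. A point of $(0,1]\setminus\cA$ lies in infinitely
many $C_n$, at least one for each $j$. A point of $\cA$ has $\delta_j=0$ for all large $j$, so it
lies in all but finitely many $E_n$. It therefore suffices to choose the lists inductively so that
\begin{equation}\label{sep}
\frac{\psi_n}{\varphi_n}<1\ \text{ on }E_n,\qquad
\frac{\psi_n}{\varphi_n}>2^n\varphi_1(1)\cdots\varphi_{n-1}(1)\ \text{ on }C_n .
\end{equation}

The functions $\ell_q(\lambda):=-\log(1-\lambda/q)$, $q\ge2$, span a dense subspace of the
continuous functions on $C_n\cup E_n$. Indeed, let a signed measure $\mu$ on this set annihilate
them. Expansion in $1/q$ gives $\int\lambda^l\mu(d\lambda)=0$ for all $l\ge1$. So
$\lambda\mu(d\lambda)=0$ by the Weierstrass theorem, and $\mu=0$.

Hence some finite combination of the $\ell_q$ with rational coefficients is negative on $E_n$ and
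positive on $C_n$. A suitable multiple $f$ of it has integer coefficients and is such that $\e^f$
satisfies both inequalities of \eqref{sep}. Put each $q$ with a positive coefficient into
$\mathbf b_n$ and each $q$ with a negative coefficient into $\mathbf a_n$, with multiplicity. Add
$1+1/n$ to both lists. Then $\psi_n/\varphi_n=\e^f$. Finally, fill up the shorter list with numbers
so large that the strict inequalities \eqref{sep} persist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
\emph{Step 1: a descending chain.} For $i\ge1$, \emph{level} $i$ consists of the states $3i-1$,
$3i$ and $3i+1$. They lie in the \emph{slow}, \emph{detour} and \emph{fast} lane respectively.
Group the levels into consecutive \emph{blocks} of $L_1,L_2,\dots$ levels, and call $\{1\}$ block
$0$. Define $a:S\to(1,\infty)$ as follows. Set $a(1):=2$ and $a(3i+1):=2^i$. In block $n$, let $a$
run through $\mathbf a_n$ on the slow lane and through $\mathbf b_n$ on the detour lane.

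Let $Q^0$ be the $Q$-matrix on $S$ of the chain which leaves $x$ at rate $a(x)$ as follows. State
$1$ goes to $0$, and the states of level $1$ go to $1$. Every other state moves down one level.
Within a block it keeps its lane. In passing from block $n+1$ to block $n\ge1$, the detour and fast
lanes both lead to the fast lane. The slow lane leads to the detour lane with probability $2^{-n}$,
and to the slow lane otherwise. All these jumps have size at most $3$. Since $a>1$ and the chain
descends, its potential density satisfies $G^0_1(x,S)<\infty$.

\emph{Step 2: making it irreducible.} Given $\rho:S\to(0,\infty)$, let
$V(x,y):=\rho(x)1\{0<|x-y|\le3\}$ for $x,y\in S$, and let $v(x):=V(x,S)$. Put
\[
Q':=Q^0-\operatorname{diag}(v),\qquad Q:=Q'+V .
\]
Then $Q$ has the required jumps, and $\kappa=2\cdot1_{\{1\}}$. Suppose $v\le1$. A measure $m$ with
$mQ'\le0$ satisfies $m(x)Q^0(x,y)\le(a(y)+1)m(y)$ for $x\ne y$. Following a descending path, we get
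$m(x)\le C(x)m(1)$ with constants $C(x)\ge1$ that do not depend on $\rho$ or $m$. Now fix $\rho$ so
small that
\begin{equation}\label{small}
\sum_xC(x)\big(v(x)+VG^0_1(x,S)\big)\le\frac12,\qquad\sum_x\frac{v(x)}{a(x)-1}<\infty .
\end{equation}
Let $\lambda\in(0,1]$, and let $G'_\lambda\le G^0_1$ be the potential density of $Q'$. For a measure
$m$ with $mQ'\le0$, put $Rm:=mVG'_\lambda$. By \eqref{small} and (F3),
\begin{equation}\label{R}
m(v)<\infty,\qquad(Rm)(S)\le m(1)/2,\qquad(Rm)(Q'+\lambda)=-mV .
\end{equation}
In particular $(Rm)Q'\le0$, so $R$ can be iterated, and $(R^nm)(S)\le2^{-n}m(1)$ for $n\ge1$. The
measure $\hat m:=\sum_{n\ge0}R^nm$ satisfies
\begin{equation}\label{hat}
\hat m(Q+\lambda)=m(Q'+\lambda).
\end{equation}

Take $\lambda=1$ and $m=G'_1(x,\cdot)$. Then \eqref{hat} and (F3) give $G_1(x,\cdot)\le\hat m$, so
$\lambda_0\ge1$. As $a$ takes the values $1+1/n$ and $v(x)\to0$, (F1) gives $\lambda_0=1$. Moreover
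$G(x,\cdot)Q'\le G(x,\cdot)Q\le0$. By \eqref{R}, the expected number $\sum_yG(x,y)v(y)$ of jumps
due to $V$ is finite. All other jumps go down, so $X$ reaches $0$ from $1$ after finitely many
jumps. Thus $X$ is normalized, with $k=2$.

\emph{Step 3: reduction to $Q'$.} Fix $\lambda\in(0,1]$. Let $m\ne0$ be a measure with
$mQ=-\lambda m$, that is, $m(Q'+\lambda)=-mV$. By (F3) and \eqref{R}, $m':=m-Rm$ is a non-zero
measure with
\begin{equation}\label{hom}
m'Q'=-\lambda m' .
\end{equation}
By \eqref{hat}, every non-zero measure satisfying \eqref{hom} arises in this way.

By (F2) and Lemma \ref{lem:mass}, $m$ is finite, and it is $\lambda$-invariant if and only if
$m(\kappa-\lambda)=0$. Each $G'_\lambda(y,\cdot)$ has finite support, and summing its equation (F3)
over $S$ gives $\sum_xG'_\lambda(y,x)(\kappa+v-\lambda)(x)=1$. Therefore
$(Rm)(\kappa+v-\lambda)=m(v)$, and
\[
m(\kappa-\lambda)=m'(\kappa+v-\lambda).
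\]
Call $a(x)m'(x)$ the \emph{flux} out of $x$. For $n\ge0$ let $J_n$ be the total flux out of the
lowest level of block $n+1$. Summing \eqref{hom} over blocks $0,\dots,n$ shows that $J_n$ is the
$m'$-integral of $\kappa+v-\lambda$ over those blocks. So $J_n\to m(\kappa-\lambda)$. We conclude
that $\lambda\in\Lambda$ if and only if \eqref{hom} has a non-zero solution $m'\ge0$ with
$J_n\to0$.

\emph{Step 4: solving \eqref{hom}.} The equation says that the flux out of $x$ is
$a(x)/(a(x)+v(x)-\lambda)$ times the flux into $x$. Let $\varphi'_n,\psi'_n,\chi'_n$ be the
products of these factors over the slow, detour and fast lane of block $n$. The second condition in
\eqref{small} and the choice $a(3i+1)=2^i$ give
\[
\varphi'_1\cdots\varphi'_n\asymp\varphi_1(\lambda)\cdots\varphi_n(\lambda),\qquad
\psi'_n\asymp\psi_n(\lambda),\qquad\chi'_1\cdots\chi'_n\asymp1,
\]
where $\asymp$ means that the ratio is bounded above and away from zero, uniformly in $n$. Write
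$J_n=s_n+t_n$, where $s_n$ is the flux out of the slow lane. The non-negative solutions of
\eqref{hom} correspond one-to-one to the non-negative solutions of
\[
s_{n-1}=(1-2^{-n})\varphi'_ns_n,\qquad t_{n-1}=\chi'_nt_n+2^{-n}\psi'_ns_n\qquad(n\ge1).
\]
The second equation is equivalent to
\begin{equation}\label{t}
\chi'_1\cdots\chi'_n\,t_n=t_0-\sum_{j=1}^n2^{-j}\psi'_js_j\,\chi'_1\cdots\chi'_{j-1}.
\end{equation}
If $s_0=0$, then all $s_n$ vanish, and $J_n\to0$ forces the zero solution. If $s_0>0$, then
$s_n\asymp1/(\varphi_1(\lambda)\cdots\varphi_n(\lambda))$, which tends to $0$ because
$\varphi_n(\lambda)\ge2/(2-\lambda)$. By \eqref{t}, we can then choose $t_0$ with $0\le t_n\to0$ if
and only if the sum in \eqref{t} stays bounded. Its terms are comparable to those of the series in
\eqref{series}. Hence $\Lambda=\cA$.
\end{proof}

\appendix
\section{Sufficient conditions for gates}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
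If $p(z,x)\ge c$ whenever $z>x$, then each $x$ is a $c$-gate, with $D=\{1,\dots,x\}$. We check this
bound. Since $p(z,1)=1$, let $z>x\ge2$.

In case (i), $F(z,1)=F(z,x)F(x,1)$, so $p(z,x)=1$. In case (ii), use $p(z,x)\ge F(z,x)F(x,1)$.

In case (iii), let $g(s)$ be the expected time spent at $s$ before $\tau_x$, starting from $z$. A
path which reaches $1$ before $x$ must jump over $x$. Hence
\[
F(z,1)\le F(z,x)F(x,1)+\sum_{s=x+1}^{x+d-1}\ \sum_{1\le y<x}g(s)Q(s,y)F(y,1).
\]
Before $\tau_x$, at most one visit to $s>x$ is followed by $s-x$ consecutive unit steps down, and
if there is one then $\tau_x<\infty$. Thus $g(s)Q(s)\eps^{s-x}\le F(z,x)$. Also
$\eps^{x-y}F(y,1)\le F(x,1)$. Only terms with $s-y\le d$ contribute, so each inner sum is at most
$\eps^{-d}F(z,x)F(x,1)$. Therefore $p(z,x)\ge(1+d\eps^{-d})^{-1}$.
\end{proof}

\end{document}
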